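\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\i{^{-1}}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\G{\Gamma}
\def\l{\lambda}
\def\th{\theta}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\kk{\Bbbk}
\def\ca{\mathcal A}
\def\cc{\mathcal C}
\def\cd{\mathcal D}
\def\ch{\mathcal H}
\def\co{\mathcal O}
\def\tW{\tilde W}
\def\fB{\mathfrak B}
\def\bT{\mathbf T}
\def\bn{\mathbf n}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\End}{End}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}
\title[$P$-alcoves and parabolic subalgebras]{$P$-alcoves and the image of a parabolic subalgebra in the cocenter}
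\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Nie showed that if $w$ is a $P$-alcove element, then $T_w$ lies in a parabolic subalgebra $\ch_J$ of the affine Hecke algebra $\ch$, up to commutators. We turn this into two equivalences. First, $w$ is a $P$-alcove element if and only if $T_w$ lies in the positive part of $\ch_J$ up to commutators, if and only if its braid is conjugate into the parabolic subgroup. Second, after inverting explicit scalars, we determine $\ch_J+[\ch,\ch]$ completely. For simply connected root data it is all of $\ch$. We also extend the comparison theorem for class polynomials to all elements of a Levi subgroup, as an inequality with a criterion for equality.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Let $(X,R,Y,R^\vee,F_0)$ be a based root datum, with Weyl group $W_0$, simple reflections $S_0$ and extended affine Weyl group $\tW$. Let $\ch$ be its affine Hecke algebra over $\ZZ[v,v\i]$. In this introduction the parameters are equal. Unequal parameters are treated in the text for Theorems A and B, and diagram automorphisms for Theorems A and C.

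The cocenter $\bar\ch=\ch/[\ch,\ch]$ has a basis $\{T_\co\}$ indexed by the conjugacy classes of $\tW$ \cite{HN1}. The coordinates $f_{w,\co}$ of $T_w$ in this basis are the class polynomials. For $J\subset S_0$, let $\ch_J$ be the parabolic subalgebra, with its own standard basis $\{T^J_y\}_{y\in\tW_J}$. He and Nie \cite[Theorem A]{HN2} proved that
\[ w \text{ is a $P$-alcove element of type } J\quad\Longrightarrow\quad T_w\in\ch_J+[\ch,\ch]. \]
Here $P$-alcove elements are those of \cite{GHKR} and \cite{GHN}. The literal converse is false already for $GL_4$, as we show in \S\ref{gl4}. Our aim is to find exact conditions for each side of this implication.

\subsection{} Call $y\in\tW_J$ \emph{$J$-positive} if its Newton point is nonnegative on the positive coroots outside $R_J^\vee$. Let $\ch_J^+$ be the span of the $T^J_y$ with $y$ $J$-positive and of minimal length in its $\tW_J$-conjugacy class. Let $\fB$ be the braid group of $\tW$, $\bT_w\in\fB$ the positive lift of $w$, and $\fB_J\subset\fB$ the subgroup corresponding to $\ch_J$.

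\begin{thmA}
For $w\in\tW$ and $J\subset S_0$, the following are equivalent.
\begin{enumerate}
\item $w$ is a $P$-alcove element of type $J$.
\item $\bT_w$ is conjugate in $\fB$ to an element of $\fB_J$.
\item $T_w\in\ch_J^++[\ch,\ch]$.
\item Every class $\co$ with $f_{w,\co}\ne0$ contains a $J$-positive element.
\end{enumerate}
Moreover, $f_{w,\co}\neq0$ for some elliptic class $\co$ if and only if $w$ is not a $P$-alcove element for any proper $P$.
\end{thmA}

The conjugation in (2) is explicit. If $w$ is a $(J,z)$-alcove element and $z$ is minimal in $W_Jz$, then
\[ T_w=T_{z\i}\,T^J_{zwz\i}\,T_{z\i}\i\quad\text{in }\ch. \]

\subsection{} Now we drop positivity. For a simple root $\a$, conjugation by the Bernstein element of the fundamental weight $\omega_\a$ defines an automorphism $\sigma_\a$ of $\ch$, even when $\omega_\a\notin X$. It fixes $\ch_J$ pointwise if $\a\notin J$. This gives an obstruction to lying in $\ch_J+[\ch,\ch]$, and we prove that generically there is no other.

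\begin{thmB}
Extend scalars to a commutative ring in which $|W_0|$ and $q^{|W_0|}-1$ are invertible, where $q=v^2$. Then
\[ \ch_J+[\ch,\ch]=\{h\in\ch;\ \sigma_\a(h)\equiv h \bmod[\ch,\ch]\text{ for all simple }\a\notin J\}. \]
In particular, if $Y/\ZZ R^\vee$ is torsion-free, then $T_w\in\ch_J+[\ch,\ch]$ for every $w$ and every $J$.
\end{thmB}

This applies over $\mathbb Q(v)$, and over $\CC$ to the Iwahori--Hecke algebras of split $p$-adic groups. Theorem \ref{B} has a weaker hypothesis, which is necessary and sufficient for $GL_n$.

The hypothesis on $q$ cannot be weakened to $q\ne1$ in general: \S\ref{b2} gives a counterexample in type $B_2$ at $q=-1$. We do not determine $\ch_J+[\ch,\ch]$ at the excluded roots of unity, or over $\ZZ[v,v\i]$ itself.

\subsection{} The proof of Theorem A uses a convex cone $\cc(w)\subset X\otimes\RR$. It has the property that $w$ is a $(J,z)$-alcove element exactly when $z\i\mu_J\in\cc(w)$, where $\mu_J$ is the sum of the positive roots outside $R_J$. The same cone governs the comparison of class polynomials.

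\begin{thmC}
Let $w\in\tW$, and let $z$ be minimal in $W_Jz$ with $zwz\i\in\tW_J$. Then for every conjugacy class $\co$,
\[ f_{w,\co}-\sum_{\co'\subset\co}f^J_{zwz\i,\co'}\in\NN[v-v\i], \]
where $\co'$ runs over the conjugacy classes of $\tW_J$. All these differences vanish if and only if $z\i\mu_J$ lies in the linear span of $\cc(w)$.
\end{thmC}

The vanishing for $z\i\mu_J\in\cc(w)$ is \cite[Theorem C]{HN2}.

\subsection{} We mention the closest earlier work. For affine Deligne--Lusztig varieties, G\"ortz, He and Nie \cite{GHN} showed that $P$-alcoves give the only obstruction to nonemptiness in the basic case. Viehmann \cite{Vi} obtained the minimal Newton stratum of $w$ from a minimal Levi subgroup for which $w$ is an alcove element. Theorem \ref{cone} below is a counterpart for conjugacy classes, which are finer than Newton strata. Schremmer \cite{S2} refined the Levi reduction for Newton strata. The inequalities defining $\cc(w)$ are those of his length positivity \cite{S1}. Translating by a central element to pass from $\ch_J$ to $\ch$ is an idea of Bushnell and Kutzko \cite{BK}.

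The nearest results to Theorem B say that irreducible characters remain linearly independent on $\ch_\emptyset$, up to the evident conjugations. They are due to Evens and Mirkovi\'c \cite{EM} and Barbasch and Ciubotaru \cite{BC} for graded Hecke algebras, and to Antor and Okada and to Mackie \cite{Ma} for affine ones. Theorem B concerns all traces and all $J$, over rings. Its proof uses no classification of modules.

\section{Affine Hecke algebras}

\subsection{}\label{len} We assume that $R$ is reduced, and identify $S_0$ with $F_0$. Let $\G$ be a finite group of automorphisms of the based root datum. Put $\tW_0=W_0\rtimes\G$ and $\tW=X\rtimes\tW_0$, with projection $p:\tW\to\tW_0$ and translations $t^\l$. The group $\tW$ acts on $V=X\otimes\RR$. Let $C_0$ be the alcove given by $0<\<\cdot,\a^\vee\><1$ for $\a\in R^+$, and $S$ the set of reflections in its walls. For $\a\in R$ and any $e\in C_0$, put
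\[ k_\a(w)=\lceil\<w(e),\a^\vee\>\rceil-\lceil\<e,\a^\vee\>\rceil. \]
Then $k_{-\a}=-k_\a$, the length is $\ell(w)=\sum_{\a\in R^+}|k_\a(w)|$, and
\[\tag{a} k_\a(ww')=k_\a(w)+k_{p(w)\i\a}(w'). \]
Thus $\ell(ww')=\ell(w)+\ell(w')$ if and only if the two terms in (a) never have opposite signs.

The Newton point $\nu_w$ is defined by $w^n=t^{n\nu_w}$ for $n=|\tW_0|$. We call $w$ \emph{elliptic} if $V^{p(w)}\subset V^{W_0}$.

\subsection{}\label{hecke} The braid group $\fB$ has generators $\bT_w$ for $w\in\tW$, and relations $\bT_{ww'}=\bT_w\bT_{w'}$ whenever the lengths add. Let $\ca=\ZZ[v_s^{\pm1}]_{s\in S}$, with $v_s=v_{s'}$ for conjugate $s,s'$, and put $\xi_s=v_s-v_s\i$. The Hecke algebra $\ch$ is the quotient of $\ca[\fB]$ by the relations $\bT_s^2=\xi_s\bT_s+1$. We write $T_w$ for the image of $\bT_w$, and $\equiv$ for congruence modulo $[\ch,\ch]$. The Bernstein elements $\th_\l$ are multiplicative in $\l\in X$, and $\th_\l=T_{t^\l}$ for dominant $\l$.

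For $J\subset S_0$, let $\G_J$ be the stabilizer of $J$ and $\tW_J=X\rtimes(W_J\rtimes\G_J)$. Its fundamental alcove is $C_J\supset C_0$, and its length is $\ell_J=\sum_{\a\in R_J^+}|k_\a|$. The braid group of $\tW_J$ is generated by the lifts of
\[\tag{a} u\in W_J\rtimes\G_J\quad\text{and}\quad t^\l,\ \l\text{ dominant for }R; \]
see \cite[\S2]{Lu}. The Hecke algebra $\ch_J$ of $\tW_J$ is embedded in $\ch$ so that $T^J_y=T_y$ for $y$ as in (a). Let $\fB_J\subset\fB$ be generated by the $\bT_y$ for these $y$.

\subsection{} Put $\mu_J=\sum_{\a\in R^+-R_J}\a$. It is dominant, and its stabilizer in $\tW_0$ is $W_J\rtimes\G_J$. For $z\in\tW_0$, we call $w$ a \emph{$(J,z)$-alcove element} if $zwz\i\in\tW_J$ and $k_\a(w)\ge0$ for all $\a\in z\i(R^+-R_J)$. It is a \emph{$P$-alcove element of type $J$} if this holds for some $z$. In \cite{HN2} one takes $z\in W_0$. Allowing $\G$ only identifies $J$ with its $\G$-conjugates.

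We call $z$ \emph{$J$-reduced} if $z\i R_J^+\subset R^+$, that is, if $z$ is minimal in $W_Jz$. Then $zC_0\subset C_J$.

\subsection{}\label{known} Write $w\to w'$ if $w'$ is obtained from $w$ by steps $w\mapsto sws$, with $s\in S$, that do not increase the length. Call $w$ \emph{minimal} if it has minimal length in its conjugacy class. Let $V_w=\{e\in V;\ w(e)=e+\nu_w\}$, a nonempty affine space with direction $V^{p(w)}$. A point of $V_w$ is \emph{regular} if every affine root hyperplane through it contains $V_w$.

We use the following results. The first two are from \cite{HN1}, in the form recalled in \cite[\S\S2--3]{HN2}. The third is \cite[Proposition 3.5]{HN2}.
\begin{enumerate}
\item For any $w$ there is a minimal $w'$ such that $w\to w'$ and $\bar C_0$ contains a regular point of $V_{w'}$.
\item The image $T_\co\in\bar\ch$ of $T_w$, for $w\in\co$ minimal, depends only on $\co$. For equal parameters the $T_\co$ form a basis.
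\item If $w$ is minimal, $z$ is $J$-reduced and $zwz\i\in\tW_J$, then $zwz\i$ is minimal in $\tW_J$ for $\ell_J$.
\end{enumerate}
If $\ell(sws)=\ell(w)$, then $T_w\equiv T_{sws}$. If $\ell(sws)<\ell(w)$, then $T_w\equiv T_{sws}+\xi_sT_{sw}$. For equal parameters, with $\xi=v-v\i$, these rules and (1) compute the class polynomials $f_{w,\co}\in\NN[\xi]$.

Put $\Supp(w)=\{\co;\ f_{w,\co}\ne0\}$. There is no cancellation, so $\Supp(w)=\Supp(sws)\cup\Supp(sw)$ in the second case. For arbitrary parameters, the same rules put the image of $T_w$ in the span of the $T_\co$ with $\co\in\Supp(w)$.

\section{Conjugation in the braid group}

\subsection{} For $w\in\tW$ and $x\in V$, set
\[ D_w(x)=\sum_{\a\in R^+}\bigl(|k_\a(w)\<x,\a^\vee\>|-k_\a(w)\<x,\a^\vee\>\bigr)\ \ge0, \]
and define the convex cone
\[ \cc(w)=\{x\in V^{p(w)};\ D_w(x)=0\}. \]
Then $w$ is a $(J,z)$-alcove element if and only if $z\i\mu_J\in\cc(w)$.

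By \S\ref{len}(a), $D_{ww'}(x)=D_w(x)+D_{w'}(p(w)\i x)$ when the lengths add. Hence there are functions $D_b$ on $V$, for $b\in\fB$, with $D_{\bT_w}=D_w$ and
\[ D_{bb'}(x)=D_b(x)+D_{b'}(p(b)\i x). \]
Here $p$ also denotes the map $\fB\to\tW_0$.

\begin{lem}\label{inv}
(1) If $b,g\in\fB$ and $p(b)x=x$, then $D_{gbg\i}(p(g)x)=D_b(x)$.

(2) If $s\in S$ and $\ell(sws)=\ell(w)$, then $\cc(sws)=p(s)\cc(w)$.
\end{lem}

\begin{proof}
The left side of (1) is $D_g(p(g)x)+D_b(x)+D_{g\i}(x)$. The outer terms add up to $D_{gg\i}(p(g)x)=0$.

In (2) we have $\ell(sw)=\ell(w)\pm1$. In either case $\bT_{sws}$ is conjugate to $\bT_w$ by $\bT_s$ or $\bT_s\i$, so (1) applies.
\end{proof}

\begin{prop}\label{conj}
The braid $\bT_w$ is conjugate to an element of $\fB_J$ if and only if $w$ is a $P$-alcove element of type $J$. If $w$ is a $(J,z)$-alcove element and $z$ is $J$-reduced, then $T_w=T_{z\i}T^J_{zwz\i}T_{z\i}\i$.
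\end{prop}

\begin{proof}
Write $\mu=\mu_J$. Each generator $b$ of $\fB_J$ satisfies $p(b)\mu=\mu$ and $D_b(\mu)=0$, so all of $\fB_J$ does. If $\bT_w=gbg\i$ with $b\in\fB_J$, then $p(g)\mu\in\cc(w)$ by Lemma \ref{inv}(1). This proves the ``only if'' part.

For the converse, put $U=R^+-R_J$. The map $L=\sum_{\a\in U}k_\a$ is a homomorphism $\tW_J\to\ZZ$, because $p(\tW_J)$ permutes $U$. On the monoid $M=\{y\in\tW_J;\ k_\a(y)\ge0\text{ for }\a\in U\}$ we have $\ell=\ell_J+L$. So $\bT_{yy'}=\bT_y\bT_{y'}$ for $y,y'\in M$ whose $\ell_J$-lengths add.

The element $t^\mu\in M$ is central in $\tW_J$, and $\ell_J(t^\mu)=0$. For $y\in\tW_J$, we have $y_n=t^{n\mu}y\in M$ for large $n$. Therefore
\[ \iota(y)=\bT_{t^{n\mu}}\i\bT_{y_n}\qquad(n\gg0) \]
is independent of $n$, and defines a homomorphism from the braid group of $\tW_J$ to $\fB$. The generators in \S\ref{hecke}(a) lie in $M$, so $\iota(y)=\bT_y$ for them. It follows that $\iota(y)$ lies in $\fB_J$ and maps to $T^J_y$, for every $y\in\tW_J$.

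Let $z$ be $J$-reduced and $y\in\tW_J$, and put $w_n=z\i y_nz$. We show that

(a) $\bT_{z\i}\bT_{y_n}=\bT_{w_n}\bT_{z\i}$ for $n\gg0$.

For $\a\in R^+$ we have $k_{z\i\a}(z\i)=-k_\a(z)\in\{0,1\}$, and this is $0$ if $\a\in R_J$. Also $k_\a(y_n)>0$ for $\a\in U$. Hence $\ell(z\i y_n)=\ell(z\i)+\ell(y_n)$. Next,
\[ k_{z\i\a}(w_n)=-k_\a(z)+k_\a(y_n)+k_{p(y)\i\a}(z). \]
For $\a\in R_J$ the outer terms vanish. For $\a\in U$ the right side is positive, and the outer terms cancel in the sum over $U$. So $\ell(w_n)=\ell(y_n)$. Since $z\i y_n=w_nz\i$, (a) follows.

Now suppose that $x=z\i\mu\in\cc(w)$, and take $y=zwz\i$. Then $w_n=t^{nx}w$. The lengths add, since $k_\a(t^{nx})=n\<x,\a^\vee\>$ and $D_w(x)=0$. Applying (a) to $1$ and to $y$, we get
\[ \bT_w=\bT_{t^{nx}}\i\bT_{w_n}=\bT_{z\i}\,\iota(y)\,\bT_{z\i}\i.\qedhere \]
\end{proof}

\section{The cone and the class polynomials}

\subsection{} We first follow $\cc(w)$ through the reduction of \S\ref{known}.

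\begin{lem}\label{drop}
Let $s\in S$, with $p(s)=s_\a$, and suppose that $\ell(sws)<\ell(w)$. Let $\a^\perp=\{x;\ \<x,\a^\vee\>=0\}$. Then
\[ \cc(w)=\cc(sws)\cap\a^\perp=\cc(sw)\cap\a^\perp, \]
and $\cc(w)$ equals $\cc(sws)$ or $\cc(sw)$.
\end{lem}

\begin{proof}
Put $w'=sws$. We have $D_s(x)+D_s(s_\a x)=2|\<x,\a^\vee\>|$. Since $\bT_w=\bT_s\bT_{w'}\bT_s$, for $x\in V^{p(w)}$ we get
\[ D_w(x)=2|\<x,\a^\vee\>|+D_{w'}(s_\a x). \]
So $\cc(w)\subset\a^\perp$. The elements $p(w)$, $p(w')$ and $p(sw)$ have the same fixed vectors in $\a^\perp$, and $D_w=D_{w'}=D_{sw}$ on these vectors. This gives the first assertion.

Choose a $\tW_0$-invariant inner product. Let $x'\in V^{p(w')}$ and $x''\in V^{p(sw)}$. Since $p(sw)=p(w')s_\a$,
\[ (x',x'')=(p(w')x',p(w')s_\a x'')=(x',x'')-(x',\a)\<x'',\a^\vee\>. \]
Hence one of $V^{p(w')}$ and $V^{p(sw)}$ lies in $\a^\perp$. The corresponding cone equals $\cc(w)$.
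\end{proof}

\begin{lem}\label{min}
If $w$ is minimal, then
\[ \cc(w)=\{x\in V^{p(w)};\ \<x,\a^\vee\>\<\nu_w,\a^\vee\>\ge0\text{ for all }\a\in R\}. \]
In particular, $\cc(w)$ spans $V^{p(w)}$.
\end{lem}

\begin{proof}
Let $x\in\cc(w)$. The roots $\a$ with $\<x,\a^\vee\>>0$ are permuted by $p(w)$. For them, $k_\a(w^n)\ge0$ for all $n\geq 1$ by \S\ref{len}(a), so $\<\nu_w,\a^\vee\>\ge0$.

For the other inclusion, \S\ref{known}(1) and Lemma \ref{inv}(2) allow us to assume that $\bar C_0$ contains a regular point $e$ of $V_w$. Then $w(e)=e+\nu_w$ is regular too. Let $x$ lie in the right side, and let $\<x,\a^\vee\>>0$. Since $\a^\vee$ is not constant on $V_w$, it takes no integer value at $e$ or at $w(e)$. Thus
\[ k_\a(w)=\lceil\<e+\nu_w,\a^\vee\>\rceil-\lceil\<e,\a^\vee\>\rceil\ge0. \]
Finally, the right side contains a neighborhood of $\nu_w$ in $V^{p(w)}$.
\end{proof}

\begin{thm}\label{cone}
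Let $w\in\tW$. For each $\co\in\Supp(w)$ there are a minimal $w'\in\co$ and $u\in W_0$ with $u\,\cc(w)\subset\cc(w')$. For at least one $\co\in\Supp(w)$ they can be chosen so that equality holds. In particular,
\[ \dim\cc(w)=\min\{\dim V^{p(w')};\ w'\in\co\in\Supp(w)\}. \]
\end{thm}

\begin{proof}
We use induction on $\ell(w)$. There is nothing to prove for minimal $w$ beyond Lemma \ref{min}. Otherwise, by \S\ref{known}(1) and Lemma \ref{inv}(2), we may assume that $\ell(sws)<\ell(w)$ for some $s\in S$. Then $\Supp(w)=\Supp(sws)\cup\Supp(sw)$. By Lemma \ref{drop}, $\cc(w)$ is contained in both $\cc(sws)$ and $\cc(sw)$, and is equal to one of them. The induction hypothesis gives the first two assertions, and Lemma \ref{min} gives the last.
\end{proof}

\subsection{} We now prove Theorem A, for arbitrary parameters and arbitrary $\G$. Proposition \ref{conj} gives (1)$\Leftrightarrow$(2).

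Let $w'\in\co$ be minimal. By Lemma \ref{min}, $w'$ is a $(J,z)$-alcove element if and only if $zw'z\i$ is a $J$-positive element of $\tW_J$. Now $J$-positivity is invariant under $\tW_J$-conjugation, and $\tW=\tW_J\tW_0$. So $w'$ is of type $J$ if and only if $\co$ contains a $J$-positive element. Theorem \ref{cone} then gives (1)$\Leftrightarrow$(4).

Let $y\in\co$ be $J$-positive and minimal in $\tW_J$. Choose a $J$-reduced $z$ such that $zw'z\i$ is $\tW_J$-conjugate to $y$. By Proposition \ref{conj} and \S\ref{known}(2),(3),
\[ T_{w'}\equiv T^J_{zw'z\i}\equiv T^J_y. \]
So the image of $\ch_J^+$ in $\bar\ch$ is spanned by the $T_\co$ for which $\co$ contains a $J$-positive element. Thus (4) implies (3). For the converse, specialize to equal parameters, where the $T_\co$ are a basis.

It remains to prove the last assertion. If $x\in\cc(w)$, then the sum of the roots $\a$ with $\<x,\a^\vee\>>0$ also lies in $\cc(w)$. This sum has the form $z\i\mu_J$, with $J\ne S_0$ unless $x\in V^{W_0}$. Hence $w$ is not an alcove element of any proper type if and only if $\cc(w)\subset V^{W_0}$. By Theorem \ref{cone} and Lemma \ref{min}, this holds if and only if $\Supp(w)$ contains an elliptic class. \qed

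\subsection{} We now prove Theorem C, for arbitrary $\G$. Let $x\in\tW_0\mu_J$ be fixed by $p(w)$. Choose a $J$-reduced $z$ with $x=z\i\mu_J$, and put $y(w,x)=zwz\i$. This is well defined up to conjugation by $\G_J$. Let $\Delta(w,x)$ be the vector, indexed by $\co$, of the differences in Theorem C.

Let $s\in S$, with $p(s)=s_\a$. We need two facts.

(a) If $x\notin\a^\perp$, then $y(sws,s_\a x)=g\,y(w,x)\,g\i$ for some $g\in\tW_J$ with $\ell_J(g)=0$.

Indeed, let $z'$ be $J$-reduced with $z's_\a x=\mu_J$, and put $g=z'sz\i\in\tW_J$. The alcoves $z'C_0\subset C_J$ and $z'sC_0\subset gC_J$ are separated by a single hyperplane. Its root $z'\a$ is not in $R_J$, so $gC_J=C_J$.

(b) If $x\in\a^\perp$, then $r=zsz\i$ is a simple reflection of $\tW_J$. For $u\in z\i\tW_Jz$, multiplying $u$ by $s$ on either side changes $\ell(u)$ in the same way as multiplying $zuz\i$ by $r$ changes $\ell_J(zuz\i)$.

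Indeed, let $H$ be the wall of $C_0$ fixed by $s$. Then $zH$ is a wall of $C_J$. Moreover, $H$ separates $C_0$ from $u^{\pm1}C_0$ if and only if $zH$ separates $C_J$ from $zu^{\pm1}z\i C_J$.

We argue by induction on $\ell(w)$. If $w$ is minimal, then $\Delta(w,x)=0$ by \S\ref{known}(3), and $x$ lies in the span of $\cc(w)$ by Lemma \ref{min}.

If $\ell(sws)=\ell(w)$, then $\Delta(sws,s_\a x)=\Delta(w,x)$ by (a) and (b), and $\cc(sws)=s_\a\cc(w)$. So for nonminimal $w$ we may assume that $\ell(sws)<\ell(w)$.

If $x\notin\a^\perp$, then (a) gives
\[ \Delta(w,x)=\Delta(sws,s_\a x)+\xi\,(f_{sw,\co})_\co. \]
This is nonzero, with entries in $\NN[\xi]$. By Lemma \ref{drop}, $x$ is not in the span of $\cc(w)$, as required.

If $x\in\a^\perp$, then (b) gives
\[ \Delta(w,x)=\Delta(sws,x)+\xi\,\Delta(sw,x). \]
The entries lie in $\NN[\xi]$. They all vanish if and only if $x$ lies in the spans of both $\cc(sws)$ and $\cc(sw)$. By Lemma \ref{drop}, these spans intersect in the span of $\cc(w)$. \qed

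\section{The image of a parabolic subalgebra}

\subsection{} In this section $\G=1$. Let $\kk$ be a commutative $\ca$-algebra, and write $\ch$ for $\ch\otimes_\ca\kk$. Put $\Theta=\kk[X]=\ch_\emptyset$ and $Z=\Theta^{W_0}$, which is central in $\ch$.

We recall the Bernstein presentation \cite[\S3]{Lu}. We have $\ch=\bigoplus_{w\in W_0}\Theta T_w$, and for $s=s_\a\in S_0$ and $f\in\Theta$,
\[ fT_s-T_ss(f)=\frac{\xi_s+\xi_{s'}\th_{-\a}}{1-\th_{-2\a}}\,(f-s(f)). \]
Here $s'=s$ unless $\a^\vee\in2Y$. In that case $s'$ is the other end node of the affine diagram containing $s$. Define
\[
\begin{array}{lll}
\dot\a=\a, & n_\a=1-v_s^2\th_{-\a}, & \text{if } v_s=v_{s'}\text{ in }\kk;\\[2pt]
\dot\a=2\a, & n_\a=(1-v_sv_{s'}\th_{-\a})(1+v_sv_{s'}\i\th_{-\a}), & \text{otherwise.}
\end{array}
\]
Extend these definitions $W_0$-equivariantly to $R$. The $\dot\a$ form a root system $\dot R\subset X$ with coroots in $Y$. Put $\bn=\prod_{\a\in R}n_\a\in Z$.

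Our hypothesis is the following.

\medskip
$(*)$ $|W_0|$ is a unit in $\kk$, and $n_\a$ is a unit in $\kk[X/(1-w)X]$ for all $w\in W_0$ and $\a\in R\cap(1-w)V$.
\medskip

If $w^m=1$ and $\a\in(1-w)V$, then $\sum_{i<m}w^i\a=0$, so $m\a\in(1-w)X$. Thus a factor $1-a\th_{-\a}$ is a unit in this group ring as soon as $1-a^{|W_0|}$ is a unit in $\kk$. So $(*)$ holds under the assumptions of Theorem B, and over the fraction field of $\ca$. It is inherited by each $\ch_K$.

\subsection{} Let $\omega_\a\in\mathbb QR$ be the fundamental weights of $\dot R$, and put $X'=X+\sum\ZZ\omega_\a$. Then $X'=\bigoplus\ZZ\omega_\a\oplus X'^{W_0}$. The algebra $\ch$ lies in the Hecke algebra with the same presentation over $X'$. Conjugation by $\th_{\omega_\a}$ fixes $\Theta$ and the $T_{s_\beta}$ with $\beta\ne\a$, and sends $T_s=T_{s_\a}$ to
\[ T_s\th_{-\a}+\xi_s\quad\text{if }\dot\a=\a,\qquad T_s\th_{-2\a}+\xi_s+\xi_{s'}\th_{-\a}\quad\text{if }\dot\a=2\a. \]
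So it is an automorphism $\sigma_\a$ of $\ch$. It preserves each $\ch_K$. On $\ch_K$ it is the analogous automorphism if $\a\in K$, and the identity otherwise.

Conjugation by $X'$ acts on $\bar\ch$ through $\Lambda=X'/(X+X'^{W_0})$. This is a quotient of the weight lattice of $\dot R$ by its root lattice, so its order divides $|W_0|$. Let $\Lambda_J$ be generated by the $\omega_\a$ with $\a\notin J$, and put $\pi_J=|\Lambda_J|\i\sum_{\l\in\Lambda_J}\l$.

\begin{thm}\label{B}
Assume $(*)$. Then the image of $\ch_J$ in $\bar\ch$ is $\bar\ch^{\Lambda_J}$.
\end{thm}

This contains Theorem B. Indeed, if $Y/\ZZ R^\vee$ is torsion-free, then $\dot R=R$ and $\Lambda=0$.

\begin{rmk}
Suppose that the parameters are equal. Up to an inner automorphism, $\sigma_\a$ is conjugation by a length zero element of $X'\rtimes W_0$. It therefore sends $T_\co$ to $T_{\co_\a}$, where $\co_\a=t^{\omega_\a}\co t^{-\omega_\a}$. So under $(*)$, $T_w\in\ch_J+[\ch,\ch]$ if and only if $f_{w,\co}=f_{w,\co_\a}$ in $\kk$ for all $\co$ and all $\a\notin J$.
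\end{rmk}

The idea of the proof is as follows. Near the zero set of $\bn$, the cocenter comes from proper parabolic subalgebras, so induction applies. Away from this set, $\ch$ becomes an algebra of graded matrices.

\begin{lem}\label{near}
Assume $(*)$ and $R\ne\emptyset$. There is $\zeta\in1+\bn Z$ with
\[ \zeta\ch\subset\sum_{K\subsetneq S_0}\ch_K+[\ch,\ch]. \]
\end{lem}

\begin{proof}
Let $N$ be the quotient of $\ch$ by the right side. It is a $Z$-module. Let $N_d$ be the image of $\sum_{\ell(w)\le d}\Theta T_w$, where $w\in W_0$. Fix $w\in W_0$ of length $d$, and let $N(w)$ be the image of $\Theta T_w$ in $N_d/N_{d-1}$.

Let $s\in S_0$ with $sw<w$. Modulo commutators and shorter terms, $fT_w$ equals $s(f)T_{sw}T_s$. The case $ws<w$ is symmetric. Hence $N(w)=0$ if $\ell(sws)<d$, and $N(w)=N(sws)$ if $\ell(sws)=d$.

If $w$ is not elliptic, then steps $w\mapsto sws$ with $s\in S_0$ that do not increase the length lead into a proper subgroup $W_K$; see \cite[\S\S3.1--3.2]{GP}. So $N(w)=0$.

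Let $w$ be elliptic. We have $gfT_w\equiv fT_wg$, which equals $fw(g)T_w$ up to shorter terms. So $N(w)$ is a quotient of $\kk[X/(1-w)X]$. The roots generate a finite subgroup of $X/(1-w)X$. By $(*)$, $\bn$ is a unit in the group ring of this subgroup. Its inverse is integral over $\kk$, hence is a polynomial in $\bn$. So some $\zeta_w\in1+\bn Z$ annihilates $N(w)$.

The product of the $\zeta_w$ annihilates $N$.
\end{proof}

\begin{lem}\label{away}
Assume that $|W_0|$ is a unit in $\kk$. If $h\in\bar\ch^{\Lambda_J}$, then $\bn^jh$ lies in the image of $\ch_J$ for some $j$.
\end{lem}

\begin{proof}
Put $\Theta'=\kk[X']$ and $Z'=\Theta'^{W_0}$. Both are graded by $X'/X$. Let $\partial_\a f=(f-s_\a f)/(1-\th_{-\dot\a})$, and let $\partial_w$ be the product of these operators along a reduced word. We use two classical results. They hold over $\ZZ$, and hence over $\kk$.
\begin{itemize}
\item $\Theta'^{W_K}$ is free of rank $|W_0/W_K|$ over $Z'$, with a basis of $W_K$-orbit sums \cite{St}. This basis is homogeneous.
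\item $\End_{Z'}(\Theta')=\bigoplus_{w\in W_0}\Theta'\partial_w$; see \cite[\S2]{HLS}.
\end{itemize}
Thus $\cd=\bigoplus_{w\in W_0}\Theta\partial_w$ is the algebra of $Z'$-endomorphisms of $\Theta'$ of degree zero. Put $\cd_J=\bigoplus_{w\in W_J}\Theta\partial_w$.

The algebra $\ch$ acts on $\Theta'$ by $T_{s}=v_s-v_s\i n_\a\partial_\a$, for $s=s_\a$. The resulting map $\ch\to\cd$ is triangular in the bases $T_w$ and $\partial_w$, with diagonal entries dividing $\bn$. So after inverting $\bn$ it identifies $\ch$ with $\cd$ and $\ch_J$ with $\cd_J$, compatibly with conjugation by $X'$. It is therefore enough to show that $\pi_J\bar\cd$ lies in the image $I$ of $\cd_J$ in $\bar\cd=\cd/[\cd,\cd]$. Note that $I$ is a $Z[\Lambda]$-submodule.

Let $e_K=|W_K|\i\sum_{w\in W_K}w\in\cd_K$. Its image is $\Theta'^{W_K}$. Let $\epsilon\in\bar\cd$ be the class of $e_{S_0}$. Let $p_K\in\ZZ[\Lambda]$ be the formal sum of the degrees of the above basis of $\Theta'^{W_K}$. We show that

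(a) $\bar\cd=Z[\Lambda]\epsilon$, and the class of $e_K$ is $p_K\epsilon$.

Two idempotents of $\cd$ with isomorphic graded images can be written as $ab$ and $ba$, so they have the same class. The image of $\th_\l e_{S_0}\th_{-\l}$ is $Z'\th_\l$. Hence an idempotent whose image is free on one generator of degree $\l$ has class $\l\cdot\epsilon$. Splitting $e_K$ along the basis of its image gives the second assertion.

For the first, write an element of $\cd$ as a matrix in a homogeneous basis of $\Theta'$. The off-diagonal terms are commutators. The diagonal entries have degree zero, so they lie in $Z$. This proves (a).

Next we show that

(b) for each character $\chi:\Lambda/\Lambda_J\to\CC^\times$, there is $K\subset J$ with $\chi(p_K)=|N_{W_0}(W_K)/W_K|$.

Regard $\chi$ as a $W_0$-fixed point of the torus $\mathrm{Hom}(X',\CC^\times)$. It is trivial on $X'^{W_0}$ and on $\omega_\a$ for $\a\notin J$. So $\chi=\exp(2\pi i\eta)$ with $\eta\in\RR\dot R_J^\vee$. Since $\chi$ is trivial on $X$, the vector $\eta$ pairs integrally with $\dot R$. Translation by $\eta$ therefore permutes the alcoves of $\ZZ\dot R_J^\vee\rtimes W_J$ in $\RR\dot R_J^\vee$. If $b$ is the barycenter of such an alcove, then
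\[ b+\eta\in u(b)+\ZZ\dot R_J^\vee\quad\text{for some }u\in W_J. \]

Let $b'$ be a generic $W_J$-fixed vector of $V^*$, and put $\tau=\exp(2\pi i(b+b'))$. Then $\chi\tau=u(\tau)$. The point $b+b'$ lies in an open alcove of $\ZZ\dot R^\vee\rtimes W_0$. Since $X'$ contains the fundamental weights, it follows that $\tau$ has trivial stabilizer in $W_0$. After replacing $\tau$ by a $W_J$-conjugate, we may assume that $u\in W_K$ and $V^u=V^{W_K}$ for some $K\subset J$.

Let $A$ be the quotient of $\CC[X']^{W_K}$ by the ideal generated by the maximal ideal of $\CC[X']^{W_0}$ at $\tau$. Translation by $\chi$ acts on $A$. In the homogeneous basis its trace is $\chi(p_K)$.

On the other hand, $A$ has dimension $|W_0/W_K|$, and it has that many distinct points $W_Kw(\tau)$. So the trace is the number of these points that are fixed. The point $W_Kw(\tau)$ is fixed if and only if $wuw\i\in W_K$. As $V^u=V^{W_K}$, this means that $w$ normalizes $W_K$. This proves (b).

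Every maximal ideal of $\ZZ[1/|W_0|][\Lambda/\Lambda_J]$ contains the kernel of some character $\chi$. By (b), it therefore omits some $p_K$ with $K\subset J$. So $\pi_J$ lies in the ideal of $\ZZ[1/|W_0|][\Lambda]$ generated by these $p_K$. By (a),
\[ \pi_J\bar\cd=Z[\Lambda]\pi_J\epsilon\subset\sum_{K\subset J}Z[\Lambda]\,p_K\epsilon\subset I.\qedhere \]
\end{proof}

\subsection{} We now prove Theorem \ref{B}. The image of $\ch_J$ is a $Z$-submodule of $\bar\ch^{\Lambda_J}$. For the other inclusion we use induction on $|S_0|$, the case $R=\emptyset$ being trivial.

Let $h\in\bar\ch^{\Lambda_J}$. By Lemma \ref{near}, $\zeta h=\sum_{K\subsetneq S_0}h_K$, with $h_K$ in the image of $\ch_K$. Hence $\zeta h=\sum_K\pi_Jh_K$. Averaging over the group generated by the $\sigma_\a$, $\a\notin J$, commutes with the map $\bar\ch_K\to\bar\ch$. So $\pi_Jh_K$ comes from an element of $\bar\ch_K$ fixed by all $\sigma_\a$ with $\a\in K-J$. By induction it lies in the image of $\ch_{J\cap K}$.

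Thus $\zeta h$ lies in the image of $\ch_J$. By Lemma \ref{away}, so does $\bn^jh$. Since $\zeta$ and $\bn^j$ generate the unit ideal of $Z$, so does $h$. \qed

\section{Examples}

\subsection{}\label{gl4} We show that $\ch_J^+$ cannot be replaced by $\ch_J$ in Theorem A. Take $GL_4$ over $\ZZ[v,v\i]$, with $J=\{s_1,s_2\}$ and $w=t^{(1,0,0,-1)}s_3$. Then
\[ \cc(w)=\{x;\ x_1\ge x_2\ge x_3=x_4\}. \]
This contains no permutation of $\mu_J=(1,1,1,-3)$, so $w$ is not of type $J$. Nevertheless $T_w\in\ch_J+[\ch,\ch]$. The following calculation is modelled on the skein algebra of the torus \cite{MS}.

Let $\bar\ch(m)$ be the cocenter for $GL_m$. The parabolic embeddings define an associative product on $\bigoplus_m\bar\ch(m)$. The image of $\ch_J$ is $\bar\ch(3)\bar\ch(1)$. Recall that $\th_{i+1}=T_i\i\th_iT_i\i$. Put
\[ a=[\th_1],\ \ a'=[\th_1\i],\ \ b=[1]\in\bar\ch(1),\qquad c=[\th_2\i T_1\i],\ \ d=[\th_1T_1\i]\in\bar\ch(2). \]
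Since $T_w=\th_1\th_4\i T_3\i$, its class is $abc$.

From $\th_2\equiv\th_1T_1^{-2}$ we get $ab-ba=\xi d$. Multiplying by the central element $\th_1\i\th_2\i$ gives $ba'-a'b=\xi c$.

In $GL_3$ we have $\th_1\th_3\i=T_0T_1T_2T_1=T_0T_2T_1T_2$. It follows that
\[ ac=[T_0T_2T_1],\qquad ca=[T_2\i T_1\i T_0\i]. \]
So $ac-ca$ is a combination of classes of products of at most two distinct generators. Conjugating by length zero elements, we see that it comes from the finite Hecke algebra. Such a class commutes with $b$, because a length zero element for $GL_4$ conjugates $(T_1,T_2)$ to $(T_2,T_3)$. Therefore
\begin{align*}
abc&=(ab-ba)c+b(ac-ca)+bca\\
&=d(ba'-a'b)+(ac-ca)b+bca\ \in\ \bar\ch(3)\bar\ch(1).
\end{align*}

\subsection{} For $GL_n$ with $n\ge2$, the groups $X/(1-w)X$ are torsion-free. So $(*)$ says that $n!$ and $q-1$ are units. These conditions are also necessary for $\ch=\ch_\emptyset+[\ch,\ch]$.

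To see this, we may assume that $\kk$ is a field. If $q=1$, then $\ch=\kk[\tW]$, and the sum of the coefficients of the non-translations is a nonzero trace vanishing on $\Theta$.

Suppose that $q\ne1$ and $n!=0$ in $\kk$. Then $\bn$ does not vanish at the identity of the torus. By \cite[\S2]{HLS} and the triangularity in Lemma \ref{away}, $\ch$ maps onto the fiber of $\End_Z(\Theta)$ at this point. That fiber is a matrix algebra of size $n!$. Its trace sends $f\in\Theta$ to $n!f(1)=0$.

\subsection{}\label{b2} Finally we show that Theorem B fails at $q=-1$. Take $X=\ZZ^2$, with simple roots $\a_1=e_1-e_2$ and $\a_2=e_2$. Let $\kk=\CC$, let all $v_s$ equal $i=\sqrt{-1}$, and let $J=\{s_2\}$. Since $\omega_{\a_1}=e_1\in X$, the automorphism $\sigma_{\a_1}$ is inner. So the conclusion of Theorem B would read $\ch=\ch_J+[\ch,\ch]$.

The algebra $\ch$ is generated by $T_0,T_1,T_2$, with $(T_j-i)^2=0$ and the braid relations of type $\tilde C_2$. Put
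\[ A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\-2&1\end{pmatrix}. \]
Since $(AB)^2=(BA)^2=-1$, we obtain two modules by sending $(T_0,T_1,T_2)$ to $(i,iA,iB)$ and to $(iB,iA,i)$.

The subalgebra $\ch_J$ is generated by $T_2$, $\th_1^{\pm1}$ and $\th_2^{\pm1}$, where $\th_1=T_0T_1T_2T_1$ and $\th_2=T_1\i\th_1T_1\i$. In the two modules, $(T_2,\th_1,\th_2)$ acts by
\[ (iB,\ ABA,\ -B)\qquad\text{and}\qquad(i,\ BA^2,\ -A\i BA). \]
Each triple consists of commuting matrices, whose only eigenvalues are $i$, $-1$ and $-1$ respectively. So the two characters agree on $\ch_J$. Their values on $T_1T_2$ are $0$ and $-2$. Hence $T_1T_2\notin\ch_J+[\ch,\ch]$.

\end{document}
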